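\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

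\title[Clusters, Flocks, and Limiting Profiles]{Clusters, Flocks, and Limiting Profiles \\ for Alignment Dynamics on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in terms of the initial data, the long-time behavior of entropy solutions of the 1D Euler-alignment system for every nonzero, locally integrable, radially nonincreasing communication protocol. The diameter of each interval of mass has a limit in $[0,\infty]$. We give necessary and sufficient conditions for this diameter to vanish in finite time, to tend to zero, to stay bounded, and to grow linearly. The conditions involve two convex envelopes: that of the flux, and that of a quadratic correction of the flux. We also identify the limiting profile of each flock, the exact rate of infinite-time clustering, and the sharp threshold for flocking.
\end{abstract}

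\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

\subsection{The Euler-alignment system}
We study the hydrodynamic counterpart of the Cucker--Smale model \cite{CS} on the real line,
\begin{equation}\label{e:EA}
\left\{\begin{array}{rcl}
\partial_t\rho+\partial_x(\rho u)&=&0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=&\displaystyle\int_\R\phi(x-y)\big(u(y,t)-u(x,t)\big)\rho(x,t)\rho(y,t)\dd y,
\end{array}\right.
\end{equation}
with initial density $\rho^0$ and initial velocity $u^0$. The communication protocol $\phi\ge0$ is even and locally integrable. The theory of \eqref{e:EA} is organized around the functions
\[
\Phi(x)=\int_0^x\phi(r)\dd r,\qquad \psi^0=u^0+\Phi*\rho^0 .
\]
For bounded protocols, smooth solutions persist exactly when $\psi^0$ is nondecreasing \cite{CCTT,Les}. For unbounded protocols, mass may also concentrate in finite time where $\psi^0$ is constant \cite{Tan}.

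The large-scale behavior depends on the total strength and the range of the protocol,
\[
\kappa=\int_0^\infty\phi(r)\dd r,\qquad R=\sup\{r>0:\phi(r)>0\}.
\]
If $\phi$ is \emph{heavy-tailed}, meaning $\kappa=\infty$, then solutions flock: the diameter of $\supp\rho(t)$ stays bounded and the velocities align \cite{TT,LT23}. The concentration set of the limiting density of a smooth solution is analyzed in \cite{LLST}. If $\kappa<\infty$, the mass can break up into several flocks, or disperse altogether.

\subsection{Weak solutions and known results on clustering}
Let $\rho^0$ be a compactly supported probability measure, let $u^0\in L^\infty(\mathrm{d}\rho^0)$, and let $\Omega=(-\frac12,\frac12)$ be the set of \emph{mass labels}. Put
\begin{equation}\label{e:MX}
M(x,t)=-\tfrac12+\rho(t)\big((-\infty,x]\big),\qquad X(m,t)=\inf\{x:M(x,t)\ge m\},\qquad X^0=X(\cdot,0).
\end{equation}
Extending an idea of Brenier and Grenier \cite{BG}, Leslie and Tan \cite{LT23} singled out a weak solution of \eqref{e:EA} by requiring $M$ to be the unique entropy solution of
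\begin{equation}\label{e:SB}
\partial_tM+\partial_x\big(A(M)\big)=(\Phi*\partial_xM)\,\partial_xM,\qquad A(m)=\int_{-\frac12}^m\psi^0\big(X^0(\mu)\big)\dd\mu .
\end{equation}
The flux $A$ is Lipschitz, and it is affine on every interval where $X^0$ is constant. Moreover, $A(\frac12)$ is the mean velocity $\bar u=\int u^0\dd\rho^0$.

Throughout, $J=(a,b)$ is a nonempty open subinterval of $\Omega$, and
\[
D_J(t)=X(b-,t)-X(a+,t)
\]
is the diameter of the region occupied by its mass. We write $D^0=D_\Omega(0)=\diam\supp\rho^0$. We say that $J$ \emph{collapses} if $D_J(t)=0$ for all large $t$. The finite-time clusters of \cite{LT24} correspond to intervals that collapse, and the infinite-time clusters to intervals with $D_J(t)\to0$. In this language, the main results of that paper are as follows. Here $A^{**}$ is the lower convex envelope of $A$.

\begin{PROP}[Leslie--Tan \cite{LT24}]\label{p:LT}
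Let $\phi$ be radially nonincreasing, and suppose that $A$ is convex near each boundary point of $\{A>A^{**}\}$.
\begin{itemize}
\item[\textnormal{I.}] If $A^{**}$ is not affine on $J$, then $D_J$ is bounded away from zero.
\item[\textnormal{II.}] If $[a,b]\subset\{A>A^{**}\}$, then $J$ collapses.
\item[\textnormal{III.}] Let $A^{**}$ be affine on $J$.
\begin{itemize}
\item[\textnormal{(i)}] For bounded $\phi$, collapse requires $D_J(0)=0$ or $J\subseteq\{A>A^{**}\}$.
\item[\textnormal{(ii)}] If $\kappa=\infty$, then $D_J(t)\to0$.
\item[\textnormal{(iii)}] If $\kappa=\infty$ and $\phi(r)\ge cr^{-\beta}$ for small $r>0$, with $c>0$ and $\beta\in(0,1)$, then $J$ collapses.
\end{itemize}
\end{itemize}
\end{PROP}

Galtung \cite{Gal} later showed that $X$ is the $L^2$ gradient flow of a convex functional, and derived the clustering theory from this structure. He also treated thin tails, obtaining conditions for two groups of labels to drift apart or stay close by comparing $\|\phi\|_{L^1}$ with the difference of their natural velocities (the averages of $A'$).

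We address three questions that go beyond these results.
\begin{itemize}
\item When $\kappa<\infty$, into exactly which flocks does the mass divide, and how fast do they travel? The natural velocities of two groups do not by themselves decide whether those groups separate; see Remark \ref{r:examples}.
\item When $J$ does not cluster, does $D_J(t)$ converge, and to what?
\item When does an entire component of $\{A>A^{**}\}$ collapse? When clustering takes infinite time, what is its exact rate?
\end{itemize}

\subsection{Terminology and notation for clusters and flocks}
For a Lipschitz function $G$ on $\overline\Omega$, we write
\[
\Gamma_G=\{m\in\overline\Omega:G(m)=G^{**}(m)\},\qquad G[c,d]=\frac{G(d)-G(c)}{d-c}.
\]

\begin{DEF}[Transversality]
The function $G$ is \emph{transversal on $J$} if $J\cap\Gamma_G=\emptyset$ and
\[
\alpha_G(J):=\inf_{m\in J}\frac{G(m)-G^{**}(m)}{\dist(m,\Gamma_G)}>0 .
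\]
\end{DEF}

The condition holds automatically if $[a,b]$ misses $\Gamma_G$. At an endpoint of $J$ that belongs to $\Gamma_G$, it asks that $G$ leave its envelope at a positive angle.

Next we introduce the \emph{critical strength} of the data,
\begin{equation}\label{e:kstar}
\kappa_*=\sup_{m\in\Omega}\frac{\bar u\,(m+\frac12)-A(m)}{\frac14-m^2}.
\end{equation}
It is finite, because the numerator is Lipschitz and vanishes at $\pm\frac12$.

\begin{DEF}[Flocks]\label{d:B}
If $\kappa<\infty$, the \emph{corrected flux} and the \emph{asymptotic velocity} are
\[
B(m)=A(m)+\kappa\big(\tfrac14-m^2\big),\qquad V=(B^{**})'.
\]
If $\kappa=\infty$, we use the same formulas with $\kappa$ replaced by any finite $k>\max\{\kappa_*,0\}$. The connected components of $\Omega\setminus\Gamma_B$ are called \emph{flocks}.
\end{DEF}

For $\kappa=\infty$ this convention gives $V\equiv\bar u$, the only flock is $\Omega$, and $B$ is transversal on every $J$. For $\kappa<\infty$ there may be no flocks, or infinitely many.

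To a flock $P=(p,q)$ we attach the \emph{profile equation}
\begin{equation}\label{e:profile}
\int_P\Phi\big(Z(m)-Z(\mu)\big)\dd\mu=\Psi(m)-A[p,q]\quad\text{for a.e. }m\in P,\qquad \Psi:=(A^{**})'.
\end{equation}
A \emph{solution} of \eqref{e:profile} is understood to be a nondecreasing function $Z:P\to\R$, bounded if $\kappa=\infty$. Functions that agree almost everywhere are identified.

Finally, the behavior of $\phi$ at the origin enters through the Osgood condition
\begin{equation}\label{e:Osgood}
\Theta(0+)=\infty,\qquad\text{where}\quad\Theta(r)=\int_r^1\frac{\mathrm{d}s}{\Phi(s)} .
\end{equation}
It holds for bounded protocols, and it fails for those in Proposition \ref{p:LT}, III(iii).

\subsection{Standing assumptions and summary of results}
Our only assumptions are these.
\begin{itemize}
\item[(A1)] The protocol $\phi\ge0$ is even, locally integrable, and radially nonincreasing, and $\kappa\in(0,\infty]$.
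\item[(A2)] $\rho^0$ is a compactly supported probability measure, $u^0\in L^\infty(\mathrm{d}\rho^0)$, and $X$ is associated through \eqref{e:MX} to the entropy solution of \eqref{e:SB}.
\end{itemize}

\begin{THEOREM}\label{t:main}
For every $J=(a,b)\subseteq\Omega$, the limit $D_J^\infty=\lim_{t\to\infty}D_J(t)$ exists in $[0,\infty]$, and the following statements hold.
\begin{itemize}
\item[\textnormal{I.}] \textnormal{(Clustering.)} If $A^{**}$ is affine on $J$, then $D_J^\infty=0$. Otherwise $\inf_{t\ge0}D_J(t)>0$.

\item[\textnormal{II.}] \textnormal{(Speed of clustering.)} Let $A^{**}$ be affine on $J$, and let $L\supseteq J$ be the largest open interval on which it is affine.
\begin{itemize}
\item[\textnormal{(i)}] If \eqref{e:Osgood} fails, then $J$ collapses by the time $|L|^{-1}\int_0^{D^0}\mathrm{d}r/\Phi(r)$.
\item[\textnormal{(ii)}] If \eqref{e:Osgood} holds, then $J$ collapses if and only if $D_J(0)=0$ or $A$ is transversal on $J$. If $J$ does not collapse, then $D_J(t)>0$ for all $t\ge0$.
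\item[\textnormal{(iii)}] Suppose that $J$ does not collapse. If $\phi(0+)=\infty$, then
\[
\lim_{t\to\infty}\frac{\Theta(D_J(t))}{t}=|L|.
\]
If $\phi$ is bounded and continuous, then
\[
\lim_{t\to\infty}\frac{-\log D_J(t)}{t}=\lambda_L:=\int_P\phi\big(z_L-Z_P(\mu)\big)\dd\mu .
\]
Here $P$ is the flock containing $L$, and $z_L$ is the constant value on $L$ of the profile $Z_P$ from part \textnormal{III}.
\end{itemize}

\item[\textnormal{III.}] \textnormal{(Limiting profiles.)} For each flock $P$, equation \eqref{e:profile} has a solution $Z_P$, unique up to an additive constant. If $J\subseteq P$, then
\[
D_J^\infty=Z_P(b-)-Z_P(a+),\qquad\text{and}\qquad D_J(t)\le D_J^\infty+D^0\quad\text{for all }t\ge0 .
\]

\item[\textnormal{IV.}] \textnormal{(Separation.)} We have $X(a+,t)/t\to V(a+)$ and $X(b-,t)/t\to V(b-)$. Hence $D_J$ grows linearly if and only if $B^{**}$ is not affine on $J$. Moreover:
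\begin{itemize}
\item[\textnormal{(i)}] If $R=\infty$, then $D_J^\infty<\infty$ if and only if $B$ is transversal on $J$.
\item[\textnormal{(ii)}] If $R<\infty$, then $D_J^\infty<\infty$ if and only if $B^{**}$ is affine on $J$, the set $J\cap\Gamma_B$ is finite, and $B$ is transversal on each component of $J\setminus\Gamma_B$.
\end{itemize}
\end{itemize}
\end{THEOREM}

The same geometric condition thus appears twice. Applied to $A$ it decides collapse, and applied to $B$ it decides boundedness. The case $J=\Omega$ gives a sharp flocking threshold.

\begin{COROL}\label{c:flock}
There are three regimes.
\begin{itemize}
\item[\textnormal{(i)}] If $\kappa>\kappa_*$, then $\Omega$ is a flock, $Z_\Omega$ is bounded, and $X(\cdot,t)-\bar ut\to Z_\Omega$ in $L^\infty(\Omega)$, where $Z_\Omega$ is normalized to have the same mean as $X^0$.
\item[\textnormal{(ii)}] If $\kappa=\kappa_*$, then $\diam\supp\rho(t)=o(t)$. If in addition $R=\infty$, then $\diam\supp\rho(t)\to\infty$.
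\item[\textnormal{(iii)}] If $\kappa<\kappa_*$, then $t^{-1}\diam\supp\rho(t)$ has a positive limit.
\end{itemize}
\end{COROL}

In case (i), the limiting density depends on the data only through $A^{**}$ and the center of mass.

\begin{REMARK}[Relation to earlier work]
For nonzero protocols, Theorem \ref{t:main} contains Proposition \ref{p:LT}, without the convexity and tail hypotheses. Its qualitative clustering statements overlap with \cite{LT24} and \cite[Section 6]{Gal}, and we claim no priority for them. These statements are I, II(i), and the cases of II(ii) in which $J$ meets $\Gamma_A$ or $[a,b]$ misses $\Gamma_A$. We include short proofs because the later sections use the estimates. The contributions of this paper are the existence of $D_J^\infty$ for every protocol, the endpoint criterion in II(ii), the exact rates in II(iii), parts III and IV, and Corollary \ref{c:flock}. The gradient flow formulation that we use is Galtung's, and it builds on \cite{NS,BGSW}. His framework also admits unbounded data, which we do not consider.

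For finitely many Cucker--Smale agents that pass through one another, the asymptotic groups and the critical coupling strength were found by Ha, Park, and Zhang \cite{HPZ} and by Ha, Kim, Park, and Zhang \cite{HKPZ}. See also \cite{ZZ} for singular protocols and \cite{Kim} for the kinetic equation. Our $B^{**}$ and $\kappa_*$ are counterparts of their criteria for sticky dynamics with arbitrary mass distributions. The transversality condition in part IV reflects a possibility that finite systems lack, namely a single flock with an unbounded limiting profile. Osgood conditions of the type \eqref{e:Osgood} are familiar from the aggregation equation \cite{BCL}, and their relevance to \eqref{e:EA} was noted in \cite{Tan}.
\end{REMARK}

\begin{REMARK}[Examples]\label{r:examples}
(a) Take $\kappa=15$ and three atoms of mass $\frac13$, at which $\psi^0$ equals $0$, $12$, $s$ from left to right. Then $B$ is concave on each third of $\Omega$, with mean slopes $10$, $12$, $s-10$. For $s=30$, the first two atoms separate with relative speed $2$. For $s=13$, all three atoms form one flock.

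(b) If $A\in C^1$, then $A$ is tangent to $A^{**}$ at each point of $\Gamma_A\cap\Omega$. Under \eqref{e:Osgood}, a component of $\{A>A^{**}\}$ other than $\Omega$ therefore never collapses, although each of its compact subintervals does.

(c) Let $\phi(r)=(\log\frac1r)^\theta$ for small $r$, with $\theta>0$. Then \eqref{e:Osgood} holds exactly when $\theta\le1$. In the setting of II(iii), $\log(1/D_J(t))\sim((1-\theta)|L|t)^{1/(1-\theta)}$ if $\theta<1$, and $\log\log(1/D_J(t))\sim|L|t$ if $\theta=1$.
\end{REMARK}

\subsection{Outline of the paper}
Section \ref{s:prelim} sets up the Lagrangian dynamics and the differential inequalities that drive the proofs. Section \ref{s:sub} proves part I of Theorem \ref{t:main}, and Section \ref{s:finite} proves II(i) and II(ii). In Section \ref{s:profile} we find the asymptotic velocities and prove part III. Section \ref{s:tail} completes part IV, the existence of $D_J^\infty$, and Corollary \ref{c:flock}. The rates in II(iii) depend on the limiting profiles, so they are proved last, in Section \ref{s:rate}.

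\section{Preliminaries}\label{s:prelim}

The problem is invariant under the reflection $(x,m)\mapsto(-x,-m)$. We therefore often prove a statement for one endpoint of an interval and use its mirror image for the other. We write $f=A-A^{**}$, and $\fint_I$ denotes the average over an interval $I$.

\subsection{Convex envelopes and the function $\Phi$}
Let $G$ be Lipschitz on $\overline\Omega$. It is standard that $G^{**}$ is Lipschitz, that $\Gamma_G$ is closed and contains $\pm\frac12$, and that $G^{**}$ is affine on each component of $\Omega\setminus\Gamma_G$. The following consequences are immediate.

\begin{LEMMA}\label{l:convex}
Let $G$ be as above.
\begin{itemize}
\item[\textnormal{(a)}] The endpoints of a maximal interval on which $G^{**}$ is affine lie in $\Gamma_G$.
\item[\textnormal{(b)}] Let $b\in(-\frac12,\frac12]$. Either $G^{**}$ is affine on some interval $(c,b)$, or $b$ lies in $\Gamma_G$ and is the limit of a strictly increasing sequence in $\Gamma_G$.
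\item[\textnormal{(c)}] Let $J\cap\Gamma_G=\emptyset$. Then $G$ fails to be transversal on $J$ if and only if some endpoint $c$ of $J$ lies in $\Gamma_G$ and satisfies $\liminf_{J\ni m\to c}(G-G^{**})(m)/|m-c|=0$.
\end{itemize}
\end{LEMMA}

By (A1), $\Phi$ is odd and nondecreasing, and it is strictly increasing on $(-R,R)$. On $[0,\infty)$ it is concave and subadditive. The integral of $\phi$ over an interval of given length is largest when the interval is centered at the origin. Hence
\begin{equation}\label{e:omega}
0\le\Phi(y)-\Phi(x)\le\omega(y-x)\quad\text{for }x\le y,\qquad\omega(r):=2\Phi(r/2).
\end{equation}

\subsection{The Lagrangian dynamics}
The description of the entropy solution in this subsection is due to Galtung \cite{Gal}. We derive the precise form that we need.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)$, and let $\cK\subset L^2(\Omega)$ be the closed convex cone of nondecreasing functions. With $W(r)=\int_0^r\Phi$, the functional
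\[
\cE(Y)=\frac12\iint_{\Omega^2}W\big(Y(m)-Y(\mu)\big)\dd\mu\dd m-\langle A',Y\rangle
\]
is convex and $C^1$ on $L^2(\Omega)$. Apply \cite[Th\'eor\`emes 3.1 and 3.2]{Bre} to the sum of $\cE$ and the convex indicator function of $\cK$. This gives a unique Lipschitz curve $X:[0,\infty)\to\cK$, starting at $X^0$, such that for a.e.\ $t$,
\begin{equation}\label{e:VI}
\big\langle A'-F-\dot X,\,Y-X\big\rangle\le0\quad\text{for all }Y\in\cK.
\end{equation}
Here
\[
F(m,t)=\cF_t\big(X(m,t)\big),\qquad\cF_t(x)=\int_\Omega\Phi\big(x-X(\mu,t)\big)\dd\mu .
\]
Call $t>0$ \emph{regular} if $X$ is differentiable at $t$ and \eqref{e:VI} holds. The same theorems give that $\|\dot X(t)\|$ is nonincreasing along regular times, and that
\begin{equation}\label{e:energy}
\int_0^t\|\dot X(s)\|^2\dd s=\cE(X^0)-\cE(X(t)).
\end{equation}
We take $X(\cdot,t)$ to be left-continuous. Proposition \ref{p:ident} below shows that this curve is the function $X$ of (A2). Note that $F(\cdot,t)$ is nondecreasing and has mean zero.

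Let $\cO_t$ be the open set of labels near which $X(\cdot,t)$ is constant. Let $A_t$ be the function obtained from $A$ by replacing it with its chord on each component of $\cO_t$. Then $A_t\ge A^{**}$ and $\Lip A_t\le\Lip A$.

\begin{LEMMA}\label{l:structure}
At every regular time,
\begin{equation}\label{e:structure}
\dot X=A_t'-F,\qquad A^{**}\le A_t\le A .
\end{equation}
In particular $A_t=A^{**}$ on $\Gamma_A$, and for every interval $I=(c,d)\subseteq\Omega$,
\begin{equation}\label{e:mean}
\ddt\fint_IX=A_t[c,d]-\fint_IF .
\end{equation}
On bounded time intervals, the functions $X(m\pm,\cdot)$ are bounded and Lipschitz, uniformly in $m$.
\end{LEMMA}

\begin{proof}
Put $\Lambda(m)=\int_{-1/2}^m(A'-F-\dot X)$. Taking $Y=X\pm1$ in \eqref{e:VI} gives $\Lambda(\frac12)=0$. Taking $Y=X+\mathbf{1}_{(m,1/2)}$ then gives $\Lambda\ge0$. Let $X^{(n)}$ be the truncation of $X$ at the levels $\pm n$. The choice $Y=X-X^{(n)}\in\cK$ and an integration by parts give $\int\Lambda\dd X^{(n)}\le0$. Hence $\Lambda$ vanishes on the support of the measure $\partial_mX$, which is $\Omega\setminus\cO_t$.

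On a component of $\cO_t$, the function $F$ is constant. There the quotient $(X(t+\delta)-X(t))/\delta$ is nondecreasing in $m$ for $\delta>0$ and nonincreasing for $\delta<0$, so $\dot X$ is constant too. Thus $A-\Lambda$ is affine on each component of $\cO_t$ and equals $A$ elsewhere. This means $A-\Lambda=A_t$, which proves \eqref{e:structure} and \eqref{e:mean}.

The average of $F$ over $(c,\frac12)$ is nonnegative. Integrating \eqref{e:mean} in time and letting $c\to\frac12$, we get $\sup X(t)\le\sup X^0+t\Lip A$. The infimum is treated in the same way. By \eqref{e:structure}, $\dot X$ is then bounded on bounded time intervals, and the last assertion follows.
\end{proof}

\begin{PROP}[\cite{Gal}]\label{p:ident}
The curve $X$ corresponds through \eqref{e:MX} to the entropy solution of \eqref{e:SB}.
\end{PROP}

\begin{proof}
Let $\rho(t)$ be the image of Lebesgue measure under $X(\cdot,t)$, and define $M$ by \eqref{e:MX}. By \cite{LT23}, there is only one $BV$ function $M$ with the given initial data that is nondecreasing in $x$, equals $\pm\frac12$ for large $\pm x$ locally uniformly in time, and satisfies
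\[
\partial_t\eta(M)+\partial_x\xi(M)-(\Phi*\partial_xM)\,\partial_x\eta(M)\le0
\]
in distributions whenever $\eta$ is convex and Lipschitz and $\xi'=\eta'A'$. In view of Lemma \ref{l:structure}, only this inequality needs checking.

We have $\eta(M)=\eta(-\frac12)+\int_\Omega\eta'(m)\mathbf{1}_{\{X(m,t)\le x\}}\dd m$, and likewise for $\xi$. So the left side, applied to a test function $\zeta\ge0$, equals
\[
\iint\zeta(X,t)\,\eta'\,(A'-F-\dot X)\dd m\dd t=\iint\zeta(X,t)\,\eta'\,(A-A_t)'\dd m\dd t .
\]
The integrand vanishes a.e.\ outside $\cO_t$. On each component of $\cO_t$, the factor $\zeta(X,t)$ is constant, and $\int\eta'(A-A_t)'\dd m=-\int(A-A_t)\dd\eta'\le0$.
\end{proof}

\begin{LEMMA}[Stickiness, cf.\ \cite{Gal}]\label{l:sticky}
If $s$ is regular or $s=0$, then $\cO_s\subseteq\cO_t$ for all $t\ge s$.
\end{LEMMA}

\begin{proof}
Let $I$ be a component of $\cO_s$. We have $A\ge A_s$ on $I$, by \eqref{e:structure} if $s>0$, and because $A$ is affine on $I$ if $s=0$. Let $\Pi$ be the orthogonal projection that replaces a function on $I$ by its average over $I$. Then $\Pi X\in\cK$, and \eqref{e:VI} gives
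\[
\frac12\ddt\|X-\Pi X\|^2\le\langle A'-F,X-\Pi X\rangle=-\int_I(A-A_s)\dd X-\int_IF\,(X-\Pi X)\dd m\le0 .
\]
The last integral is nonnegative because $F$ and $X$ are both nondecreasing. Since $X=\Pi X$ at time $s$, the same holds at all later times.
\end{proof}

\subsection{The motion of endpoints}

\begin{LEMMA}\label{l:edge}
Let $J=(a,b)$. If $a\in\Gamma_A$, then for a.e.\ $t$,
\begin{equation}\label{e:edge}
\ddt X(a+,t)\ge\Psi(a+)-\cF_t\big(X(a+,t)\big).
\end{equation}
Equality holds if $\liminf_{m\downarrow a}f(m)/(m-a)=0$. If both $a$ and $b$ lie in $\Gamma_A$, then for a.e.\ $t$,
\begin{align}
\dot D_J&\le\Psi(b-)-\Psi(a+)-\big[\cF_t(X(b-,t))-\cF_t(X(a+,t))\big]\label{e:D1}\\
&\le\Psi(b-)-\Psi(a+)-|J|\,\Phi(D_J).\label{e:D2}
\end{align}
\end{LEMMA}

\begin{proof}
For $m>a$, \eqref{e:structure} gives
\[
A^{**}[a,m]\le A_t[a,m]\le A^{**}[a,m]+\frac{f(m)}{m-a}.
\]
Integrate \eqref{e:mean} for $I=(a,m)$ over an arbitrary time interval and let $m\downarrow a$. This proves \eqref{e:edge}. Taking the limit along a sequence with $f(m)/(m-a)\to0$ proves the case of equality.

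Inequality \eqref{e:D1} follows from \eqref{e:edge} and its mirror image. Every label contributes a nonnegative amount to the bracket in \eqref{e:D1}. By subadditivity, a label $\mu\in J$ contributes
\[
\Phi\big(X(b-,t)-X(\mu,t)\big)+\Phi\big(X(\mu,t)-X(a+,t)\big)\ge\Phi(D_J).
\]
This gives \eqref{e:D2}.
\end{proof}

\section{The subcritical regime and infinite-time clustering}\label{s:sub}

The next lemma supplies the lower bounds on $D_J$ in parts I and II of Theorem \ref{t:main}.

\begin{LEMMA}\label{l:barrier}
Suppose that $A$ is not transversal on $J$. Then there are a locally Lipschitz function $Q$ and a number $\sigma\ge0$ with the following properties.
\begin{itemize}
\item[\textnormal{(a)}] $0\le Q\le D_J$, and $Q(0)>0$ if $D_J(0)>0$.
\item[\textnormal{(b)}] If $A^{**}$ is not affine on $J$, then $\sigma>0$ and $D_J(0)>0$.
\item[\textnormal{(c)}] For a.e.\ $t$, we have $\dot Q(t)\ge\sigma-w(Q(t))$ for every continuous concave function $w$ such that
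\[
\cF_t(y)-\cF_t(x)\le w(y-x)\quad\text{whenever}\quad X(a+,t)\le x\le y\le X(b-,t).
\]
\end{itemize}
By \eqref{e:omega}, the choice $w=\omega$ is always allowed.
\end{LEMMA}

\begin{proof}
\textbf{Case 1: there is a point $c\in J\cap\Gamma_A$.} Set
\[
Q=\fint_{(c,b)}X-\fint_{(a,c)}X,\qquad\sigma=A^{**}[c,b]-A^{**}[a,c].
\]
Property (a) follows from the monotonicity of $X$. Any function $G\ge A^{**}$ with $G(c)=A^{**}(c)$ satisfies $G[c,b]-G[a,c]\ge\sigma$. Taking $G=A_t$ and using \eqref{e:mean}, we find
\[
\dot Q\ge\sigma-\fint_{(a,c)}\fint_{(c,b)}w\big(X(\nu,t)-X(\mu,t)\big)\dd\nu\dd\mu\ge\sigma-w(Q),
\]
by Jensen's inequality. If $A^{**}$ is not affine on $J$, then $\sigma>0$. The choice $G=A$ then shows that $A$ is not affine on $J$, so $X^0$ is not constant there.

\textbf{Case 2: $J\cap\Gamma_A=\emptyset$.} Now $A^{**}$ is affine on $J$, so (b) is vacuous. By Lemma \ref{l:convex}(c) and symmetry, we may assume that $a\in\Gamma_A$ and that equality holds in \eqref{e:edge}. Set
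\[
Q=\fint_JX-X(a+,\cdot),\qquad\sigma=0.
\]
Again (a) is clear. Since $A_t[a,b]\ge A^{**}[a,b]=\Psi(a+)$, we obtain
\[
\dot Q\ge-\fint_Jw\big(X(\mu,t)-X(a+,t)\big)\dd\mu\ge-w(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part I]
Suppose that $A^{**}$ is affine on $J$, and let $L\supseteq J$ be the largest open interval with this property. By Lemma \ref{l:convex}(a) and \eqref{e:D2},
\begin{equation}\label{e:DL}
\dot D_L\le-|L|\,\Phi(D_L).
\end{equation}
Since $\Phi>0$ on $(0,\infty)$, it follows that $D_J\le D_L\to0$.

If $A^{**}$ is not affine on $J$, then $J$ meets $\Gamma_A$. Lemma \ref{l:barrier} gives $\dot Q\ge\sigma-\omega(Q)$, with $\sigma>0$ and $Q(0)>0$. Choose $r>0$ with $\omega(r)\le\sigma$. Then $D_J\ge Q\ge\min\{Q(0),r\}$ for all time.
\end{proof}

\section{A sharp criterion for finite-time clustering}\label{s:finite}

We first bound the time for which a label in $\{A>A^{**}\}$ can stay outside $\cO_t$.

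\begin{PROP}\label{p:super}
If $t>0$ and $m\in\overline\Omega\setminus\cO_t$, then
\begin{equation}\label{e:super}
t\,f(m)\le D^0\dist(m,\Gamma_A).
\end{equation}
Consequently, if $A$ is transversal on $J$, then $J$ collapses by the time $D^0/\alpha_A(J)$. Moreover,
\begin{equation}\label{e:Atconv}
0\le A_t-A^{**}\le D^0/t\quad\text{on }\overline\Omega .
\end{equation}
\end{PROP}

\begin{proof}
We may assume that $m$ lies in a component $(c,d)$ of $\Omega\setminus\Gamma_A$. Define
\[
N=(m-c)\bigg(\fint_{(c,d)}X-\fint_{(c,m)}X\bigg)=\frac{(m-c)(d-m)}{d-c}\bigg(\fint_{(m,d)}X-\fint_{(c,m)}X\bigg).
\]
Then $N\ge0$ and $N(0)\le D^0\dist(m,\Gamma_A)$. Let $s<t$ be regular. By Lemma \ref{l:sticky}, $m\notin\cO_s$, so $A_s$ agrees with $A$ at $c$, $m$, and $d$. Since $F$ is nondecreasing, \eqref{e:mean} gives
\[
\dot N(s)\le(m-c)\big(A[c,d]-A[c,m]\big)=-f(m).
\]
Integration over $(0,t)$ proves \eqref{e:super}.

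If $A$ is transversal on $J$ and $t>D^0/\alpha_A(J)$, then \eqref{e:super} forces $J\subseteq\cO_t$, that is, $D_J(t)=0$.

Outside $\cO_t$, the bound \eqref{e:Atconv} follows from \eqref{e:super}. On a component of $\cO_t$, the function $A^{**}$ is affine by part I. Thus $A_t-A^{**}$ is affine there, and it inherits the bound from the endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, parts II(i) and II(ii)]
Part II(i) follows by integrating \eqref{e:DL}. If $D_J(0)=0$, then $J$ collapses by Lemma \ref{l:sticky}. If $A$ is transversal on $J$, then $J$ collapses by Proposition \ref{p:super}.

Suppose that neither condition holds. Lemma \ref{l:barrier} gives $Q(0)>0$ and $\dot Q\ge-\omega(Q)$. As long as $Q>0$, we therefore have
\[
\ddt\Theta(Q/2)=-\frac{\dot Q}{\omega(Q)}\le1 .
\]
Under \eqref{e:Osgood}, this prevents $Q$ from reaching zero. Hence $D_J\ge Q>0$ for all time.
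\end{proof}

\section{Asymptotic velocities and limiting profiles}\label{s:profile}

When $\kappa<\infty$, we use the tail of the protocol and its integral across a label:
\[
T(r)=\kappa-\Phi(r)=\int_r^\infty\phi,\qquad H(m,t)=\int_{-\frac12}^m\int_m^{\frac12}T\big(X(\nu,t)-X(\mu,t)\big)\dd\nu\dd\mu\ge0 .
\]
The function $T$ is continuous and nonincreasing on $[0,\infty]$, and $T(r)>0$ exactly when $r<R$. Interactions within $(-\frac12,m)$ cancel because $\Phi$ is odd, so
\begin{equation}\label{e:intF}
\int_{-\frac12}^mF(\mu,t)\dd\mu=H(m,t)-\kappa\big(\tfrac14-m^2\big).
\end{equation}
This identity is the source of the quadratic term in $B$.

\subsection{The asymptotic velocities}
Convergence of $X(t)/t$ is a general feature of contraction semigroups in Hilbert space; compare \cite{Paz}. The direct argument below also identifies the limit.

\begin{PROP}\label{p:vel}
As $t\to\infty$ through regular times, $\dot X(t)\to V$ in $L^2(\Omega)$. Moreover, $X(a+,t)/t\to V(a+)$ and $X(b-,t)/t\to V(b-)$ for every $J=(a,b)$.
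\end{PROP}

\begin{proof}
\textbf{Step 1.} We claim that $\langle\dot X-V,V\rangle\ge0$. The function $\Xi(m)=\int_{-1/2}^m(\dot X-V)$ vanishes at $\pm\frac12$. This settles the case $\kappa=\infty$, where $V$ is constant. If $\kappa<\infty$, then \eqref{e:structure} and \eqref{e:intF} give $\Xi\le B-B^{**}$. The nonnegative measure $\mathrm{d}V$ is carried by $\Gamma_B$, so $\langle\dot X-V,V\rangle=-\int\Xi\dd V\ge0$. In both cases,
\begin{equation}\label{e:pyth}
\|\dot X-V\|^2\le\|\dot X\|^2-\|V\|^2 .
\end{equation}

\textbf{Step 2.} Let $\ell$ be the limit of the nonincreasing quantity $\|\dot X(t)\|$. We show that $\ell\le\|V\|$. Let $k$ be the coefficient of $\frac14-m^2$ in Definition \ref{d:B}. For each $\e>0$ we have $W(r)\ge(k-\e)|r|-C_\e$. For bounded $Y\in\cK$,
\[
\frac12\iint_{\Omega^2}|Y(m)-Y(\mu)|\dd\mu\dd m=\langle2m,Y\rangle,\qquad\langle B'-V,Y\rangle=-\int(B-B^{**})\dd Y\le0 .
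\]
Since $B'=A'-2km$, it follows that
\[
\cE(Y)\ge-\langle B',Y\rangle-\e\|Y\|-C_\e\ge-(\|V\|+\e)\|Y\|-C_\e .
\]
Inserting this into \eqref{e:energy} gives
\[
\int_0^t\|\dot X\|^2\dd s\le C_\e'+(\|V\|+\e)\int_0^t\|\dot X\|\dd s .
\]
Divide by $t$, and let $t\to\infty$ and then $\e\to0$. We get $\ell\le\|V\|$, and \eqref{e:pyth} yields $\dot X\to V$.

\textbf{Step 3.} By Step 2, $t^{-1}\fint_IX\to\fint_IV$ for every interval $I$. For $c<b$,
\[
0\le X(b-,t)-\fint_{(c,b)}X\le D_{(c,b)}(t).
\]
There are points $c<b$ arbitrarily close to $b$ for which
\[
\limsup_{t\to\infty}\frac{D_{(c,b)}(t)}{t}\le\Psi(b-)-\Psi(c+).
\]
This follows from part I in the first alternative of Lemma \ref{l:convex}(b), and from \eqref{e:D2} in the second. Letting $c\uparrow b$ along these points gives $X(b-,t)/t\to V(b-)$. The statement at $a$ is symmetric.
\end{proof}

By \eqref{e:structure}, \eqref{e:Atconv}, and Proposition \ref{p:vel},
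\begin{equation}\label{e:Gconv}
\int_{-\frac12}^mF(\mu,t)\dd\mu\longrightarrow A^{**}(m)-B^{**}(m)\qquad\text{as }t\to\infty .
\end{equation}
This holds first along regular times, and then along all times by continuity in $t$. The left side is convex in $m$, so we may differentiate the limit:
\begin{equation}\label{e:Fconv}
F(m,t)\to\Psi(m)-V(m)\qquad\text{for all but countably many }m .
\end{equation}

\subsection{The decomposition into flocks}
If $\kappa<\infty$, then \eqref{e:intF} and \eqref{e:Gconv} show that
\[
H(m,t)\to h(m):=A^{**}(m)+\kappa\big(\tfrac14-m^2\big)-B^{**}(m).
\]
Note that $B-B^{**}=h+f$.

\begin{LEMMA}\label{l:flocks}
Assume $\kappa<\infty$.
\begin{itemize}
\item[\textnormal{(a)}] We have $h\ge0$ and $\{h=0\}=\Gamma_B\subseteq\Gamma_A$. Each open interval on which $A^{**}$ is affine lies in a single flock.
\item[\textnormal{(b)}] If $\mu<c<\nu$ are labels and $c\in\Gamma_B$, then $\liminf_{t\to\infty}\big(X(\nu,t)-X(\mu,t)\big)\ge R$. Equivalently, $\Phi(X(\nu,t)-X(\mu,t))\to\kappa$.
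\item[\textnormal{(c)}] If $[a,b]$ is contained in a flock, then $\sup_{t\ge0}D_J(t)<\infty$.
\end{itemize}
\end{LEMMA}

\begin{proof}
(a) The function $B^{**}-\kappa(\frac14-m^2)$ is convex and lies below $A$, hence below $A^{**}$. So $h\ge0$. On an open interval where $A^{**}$ is affine, $h$ is strictly concave and therefore positive. In particular, $h(m)=0$ implies $f(m)=0$. The assertions now follow from $B-B^{**}=h+f$.

(b) By monotonicity,
\[
(c-\mu)(\nu-c)\,T\big(X(\nu,t)-X(\mu,t)\big)\le H(c,t)\to h(c)=0.
\]

(c) Let $m\in[a,b]$, so that $h(m)>0$. Choose $I=(m-\delta,m+\delta)\subset\Omega$ with $\kappa\delta<h(m)/2$. In the integral defining $H(m,t)$, the pairs with $\mu\in I$ or $\nu\in I$ have measure at most $\delta$. Hence $H(m,t)\le\kappa\delta+T(D_I(t))$, and so $T(D_I(t))\ge h(m)/4$ for large $t$. This bounds $D_I$. Finitely many such intervals cover $[a,b]$.
\end{proof}

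If $\kappa=\infty$, then $\Phi$ is unbounded, and \eqref{e:D2} with $J=\Omega$ shows that $D_\Omega$ is bounded. Thus, for every $\kappa$, statement (c) holds and the endpoints of a flock lie in $\Gamma_A$.

\subsection{Convergence to the profile}
For the rest of this section, fix a flock $P=(p,q)$. For a function $Y$ of the label, we abbreviate $\Delta Y=Y(m)-Y(\mu)$. The velocity $V$ is constant on $P$. If $\kappa<\infty$, its value is
\begin{equation}\label{e:VP}
B[p,q]=A[p,q]-\kappa(p+q).
\end{equation}

\begin{PROP}\label{p:profile}
Equation \eqref{e:profile} has a solution $Z_P$, unique up to an additive constant. If $m,\mu\in P$ are continuity points of $Z_P$, then $X(m,t)-X(\mu,t)\to Z_P(m)-Z_P(\mu)$.
\end{PROP}

\begin{proof}
\textbf{Step 1: limit points are solutions.} Fix $m_0\in P$ and let $t_n\to\infty$. By Lemma \ref{l:flocks}(c) and Helly's theorem, a subsequence of $X(\cdot,t_n)-X(m_0,t_n)$ converges pointwise on $P$ to a nondecreasing function $Z$. If $\kappa=\infty$, the sequence is uniformly bounded and $P=\Omega$. If $\kappa<\infty$, then $\Phi$ is bounded, and Lemma \ref{l:flocks}(b) shows that for $m\in P$ the labels outside $P$ contribute
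\[
\kappa\big(p+\tfrac12\big)-\kappa\big(\tfrac12-q\big)+o(1)=\kappa(p+q)+o(1)
\]
to $F(m,t)$. In either case, \eqref{e:Fconv} and dominated convergence show that $\int_P\Phi(\Delta Z)\dd\mu-\Psi(m)$ is a.e.\ constant on $P$. Averaging over $P$ identifies the constant as $-A^{**}[p,q]=-A[p,q]$. So $Z$ solves \eqref{e:profile}.

\textbf{Step 2: every jump of a solution is smaller than $R$.} This is trivial if $\kappa=\infty$. If $\kappa<\infty$ and $Z$ is any solution, then \eqref{e:profile} and \eqref{e:VP} give, for a.e.\ $m\in P$,
\begin{equation}\label{e:hprime}
\begin{split}
h'(m)&=\int_P\Phi(\Delta Z)\dd\mu+\kappa(p+q-2m)\\
&=\int_m^qT\big(Z(\nu)-Z(m)\big)\dd\nu-\int_p^mT\big(Z(m)-Z(\mu)\big)\dd\mu .
\end{split}
\end{equation}
Since $h(p)=0$, integration yields
\[
h(m)=\int_p^m\int_m^qT\big(Z(\nu)-Z(\mu)\big)\dd\nu\dd\mu\qquad\text{for all }m\in P.
\]
As $h(m)>0$, we conclude that $Z(m+)-Z(m-)<R$.

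\textbf{Step 3: uniqueness.} Let $Z$ and $\widetilde Z$ be solutions. Subtract their equations, multiply by the bounded function $\zeta=\arctan(Z-\widetilde Z)$, integrate, and symmetrize. This gives
\[
\iint_{P^2}\big[\Phi(\Delta Z)-\Phi(\Delta\widetilde Z)\big]\,\Delta\zeta\dd\mu\dd m=0 .
\]
The integrand is nonnegative. It is positive wherever $|\Delta Z|<R$ and $\Delta Z\ne\Delta\widetilde Z$. By Step 2, each point of $P$ has a neighborhood on which the oscillation of $Z$ is less than $R$. So $Z-\widetilde Z$ is a.e.\ constant near each point of $P$, and hence on $P$.

By Steps 1 and 3, every subsequential limit differs from $Z_P$ by a constant at the continuity points of $Z_P$. This proves the convergence.
\end{proof}

To compute $D_J^\infty$ for every $J\subseteq P$, we must also control the jumps of $Z_P$ and the two ends of the flock. The danger is that a vanishing amount of mass stays away from the limiting profile.

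\begin{PROP}\label{p:ends}
Let $m_0\in P$ be a continuity point of $Z=Z_P$, and let $J=(a,b)\subseteq P$. Then, in the extended real line,
\[
X(b-,t)-X(m_0,t)\to Z(b-)-Z(m_0),\qquad X(a+,t)-X(m_0,t)\to Z(a+)-Z(m_0).
\]
In particular, $D_J(t)\to Z(b-)-Z(a+)$.
\end{PROP}

\begin{proof}
We treat the endpoint $b$. By monotonicity and Proposition \ref{p:profile}, the lower limit is at least $Z(b-)-Z(m_0)$. We may therefore assume $Z(b-)<\infty$. It suffices to find, for each small $\e>0$, a point $c\in(p,b)$ with
\begin{equation}\label{e:small}
\limsup_{t\to\infty}D_{(c,b)}(t)\le\e .
\end{equation}
Indeed, $X(b-,t)\le X(\mu,t)+D_{(c,b)}(t)$ for $\mu\in(c,b)$, and we can take $\mu$ to be a continuity point of $Z$.

If $A^{**}$ is affine on some $(c,b)$, then \eqref{e:small} follows from part I. Otherwise, by Lemma \ref{l:convex}(b), $b\in\Gamma_A$ is approached from the left by points of $\Gamma_A$. Fix $r>0$ with $\phi(2r)>0$. Fix continuity points $\mu_1<\mu_2<b$ of $Z$ with $Z(b-)-Z(\mu_1)<r$, and put $\beta=(\mu_2-\mu_1)\phi(2r)$. Given $\e<r$, choose $c\in\Gamma_A\cap(\mu_2,b)$ with $\Psi(b-)-\Psi(c+)\le\beta\e$.

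By Proposition \ref{p:profile}, for large $t$ we have $0\le X(c+,t)-X(\mu,t)\le r$ for all $\mu\in(\mu_1,\mu_2)$. Keeping only these labels in \eqref{e:D1}, we obtain
\[
\dot D_{(c,b)}\le\beta\e-\beta\min\{D_{(c,b)},r\}
\]
for a.e.\ large $t$. This implies \eqref{e:small}.
\end{proof}

Together with part I, this shows that $Z_P$ is constant on every open subinterval of $P$ where $A^{**}$ is affine.

\subsection{A maximum principle for diameters}
The next proposition completes the proof of part III. It is also needed in Section \ref{s:tail}.

\begin{PROP}\label{p:max}
Let $S(t)$ be the supremum of $e_J(t):=D_J(t)-D_J^\infty$ over all $J\subseteq P$ with $D_J^\infty<\infty$. Then $S$ is nonincreasing. In particular, $D_J(t)\le D_J^\infty+D^0$ for all $J\subseteq P$ and $t\ge0$.
\end{PROP}

\begin{proof}
Write $Z=Z_P$. Short intervals around a continuity point of $Z$ show that $S\ge0$. Clearly $S(0)\le D^0$. If an endpoint of $J$ is not in $\Gamma_A$, move it outward to the nearest point of $\Gamma_A$. The new interval is still contained in $P$, the limit $D_J^\infty$ is unchanged, and $D_J(t)$ does not decrease. So we may restrict the supremum to intervals with $a,b\in\Gamma_A$.

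\textbf{Step 1.} We show that for such an interval,
\begin{equation}\label{e:eJ}
\dot e_J\le2\,\Phi(S-e_J)\qquad\text{for a.e. }t .
\end{equation}
Fix $t$ and put $\e=S-e_J$. Since $S\ge0$, we have $D_J\ge D_J^\infty-\e$. For $\mu\in P$ define
\begin{align*}
g(\mu)&=\Phi\big(X(b-,t)-X(\mu,t)\big)-\Phi\big(X(a+,t)-X(\mu,t)\big),\\
\hat g(\mu)&=\Phi\big(Z(b-)-Z(\mu)\big)-\Phi\big(Z(a+)-Z(\mu)\big).
\end{align*}
One-sided limits in \eqref{e:profile} give $\Psi(b-)-\Psi(a+)=\int_P\hat g$. Discarding the labels outside $P$ in \eqref{e:D1}, we get $\dot e_J\le\int_P(\hat g-g)$. It remains to check that $\hat g(\mu)-g(\mu)\le2\Phi(\e)$ at each common continuity point $\mu\ne a,b$ of $Z$ and $X(\cdot,t)$.

Suppose $\mu<a$. Put $r=X(a+,t)-X(\mu,t)$ and $\hat r=Z(a+)-Z(\mu)$. Then $r-\hat r=e_{(\mu,b)}-e_J\le\e$. By concavity and subadditivity,
\begin{align*}
g(\mu)=\Phi(r+D_J)-\Phi(r)&\ge\Phi(\hat r+\e+D_J)-\Phi(\hat r+\e)\\
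&\ge\Phi(\hat r+D_J^\infty)-\Phi(\hat r)-\Phi(\e)=\hat g(\mu)-\Phi(\e).
\end{align*}
The case $\mu>b$ is symmetric.

Suppose $\mu\in J$. Then $e_{(a,\mu)}+e_{(\mu,b)}=e_J$. Each summand is at most $e_J+\e$, so each is at least $-\e$. Therefore
\[
g(\mu)=\Phi(D_{(a,\mu)})+\Phi(D_{(\mu,b)})\ge\Phi(D^\infty_{(a,\mu)})+\Phi(D^\infty_{(\mu,b)})-2\Phi(\e)=\hat g(\mu)-2\Phi(\e).
\]

\textbf{Step 2.} On a bounded time interval, all the functions $e_J$ have a common Lipschitz constant $C$, which $S$ inherits. Given $t$ and a small $\delta>0$, choose $J$ with endpoints in $\Gamma_A$ and $e_J(t+\delta)\ge S(t+\delta)-\delta^2$. Then $S-e_J\le\delta^2+2C\delta$ on $[t,t+\delta]$. By \eqref{e:eJ},
\[
S(t+\delta)-S(t)\le\delta^2+e_J(t+\delta)-e_J(t)\le\delta^2+2\delta\,\Phi(\delta^2+2C\delta)=o(\delta).
\]
Thus the locally Lipschitz function $S$ satisfies $\dot S\le0$ a.e.
\end{proof}

\section{Tail-dependent behavior: bounded and unbounded separation}\label{s:tail}

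\subsection{Intervals inside a flock}

\begin{PROP}\label{p:bounded}
Let $J$ be contained in a flock $P=(p,q)$. Then $D_J^\infty<\infty$ if and only if $B$ is transversal on $J$.
\end{PROP}

\begin{proof}
If $\kappa=\infty$, both conditions always hold. Let $\kappa<\infty$. The profile $Z=Z_P$ is finite on $P$. By Proposition \ref{p:ends}, Lemma \ref{l:convex}(c), and symmetry, it is enough to prove that
\[
Z(q-)<\infty\quad\Longleftrightarrow\quad\liminf_{m\uparrow q}\frac{h(m)+f(m)}{q-m}>0 .
\]
Let $m\uparrow q$ in \eqref{e:hprime}. Since $h(q)=0$, we find
\[
\lim_{m\uparrow q}\frac{h(m)}{q-m}=\int_PT\big(Z(q-)-Z(\mu)\big)\dd\mu .
\]
If $Z(q-)<\infty$, the integrand is positive for $\mu$ near $q$. As $f\ge0$, this proves the forward implication.

If $Z(q-)=\infty$, then $h(m)=o(q-m)$. A positive concave function on an interval $(c,q)$ cannot behave in this way, so $A^{**}$ is not affine on any such interval. By Lemma \ref{l:convex}(b), $f$ vanishes along a sequence increasing to $q$. Along that sequence, $(h+f)/(q-m)\to0$.
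\end{proof}

\subsection{Adjacent flocks with a common velocity}
When $R<\infty$, two neighboring flocks can travel at the same speed and stop interacting. The distance between them still converges.

\begin{PROP}\label{p:gap}
Assume $R<\infty$. Let $P_1=(p,c)$ and $P_2=(c,q)$ be flocks on which $V$ takes the same value $v$. If $Z_{P_1}(c-)$ and $Z_{P_2}(c+)$ are finite, then the gap $\gamma(t)=X(c+,t)-X(c-,t)$ has a limit in $[R,\infty)$.
\end{PROP}

\begin{proof}
\textbf{Step 1.} For $\mu\in P_1$ and $\nu\in P_2$ we have $D_{(\mu,\nu)}=D_{(\mu,c)}+\gamma+D_{(c,\nu)}$. The lower limit of the left side is at least $R$, by Lemma \ref{l:flocks}(b). The limits $D^\infty_{(\mu,c)}$ and $D^\infty_{(c,\nu)}$ tend to zero as $\mu,\nu\to c$. Hence
\[
\gamma_-:=\liminf_{t\to\infty}\gamma(t)\ge R.
\]

\textbf{Step 2.} We claim that there is a function $\e(s)$, tending to zero as $s\to\infty$, such that
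\begin{equation}\label{e:gap}
\gamma\ge R\text{ on }[s,t]\quad\Longrightarrow\quad\gamma(t)\le\gamma(s)+\e(s).
\end{equation}
Normalize $Z=Z_{P_1}$ by $Z(c-)=0$. For $m\in P_1$ set
\[
U(m,\tau)=X(m,\tau)-Z(m)-v\tau,\qquad y(\tau)=X(c-,\tau)-v\tau,\qquad e(m,\tau)=D_{(m,c)}(\tau)-D_{(m,c)}^\infty.
\]
For each $\tau$ we have $y-U=e$ for a.e.\ $m$. By Propositions \ref{p:ends} and \ref{p:max},
\begin{equation}\label{e:edom}
-D^\infty_{(m,c)}\le e(m,\tau)\le D^0,\qquad e(m,\tau)\to0\quad\text{as }\tau\to\infty .
\end{equation}

Suppose $\gamma\ge R$ on $[s,t]$. During this time, each label to the right of $c$ contributes exactly $-\kappa$ to $F$ on $P_1$. Each label to the left of $p$ contributes at most $\kappa$. Thus $F\le\int_{P_1}\Phi(\Delta X)\dd\mu+\kappa(p+c)$ on $P_1$. Combining this with \eqref{e:structure}, \eqref{e:VP}, and \eqref{e:profile}, we get
\[
\partial_\tau U\ge(A_\tau-A^{**})'-\int_{P_1}\big[\Phi(\Delta X)-\Phi(\Delta Z)\big]\dd\mu .
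\]
Let $\zeta(m,\tau)=(y(s)-U(m,\tau))_+$, which is bounded on $P_1\times[s,t]$ because $Z\le0$. Then
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}\tau}\int_{P_1}\zeta^2\dd m\le-\int_{P_1}\zeta\,(A_\tau-A^{**})'\dd m+\frac12\iint_{P_1^2}\Delta\zeta\,\big[\Phi(\Delta X)-\Phi(\Delta Z)\big]\dd\mu\dd m .
\]
The last term is nonpositive, since $\zeta$ is a nonincreasing function of $X-Z$. For the first term, recall that $A_\tau-A^{**}\ge0$ vanishes on $\Gamma_A$, so its derivative vanishes a.e.\ there. On a component $I$ of $P_1\setminus\Gamma_A$, the profile $Z$ is constant, and so $\zeta$ is nonincreasing in $m$. Hence
\[
-\int_I\zeta\,(A_\tau-A^{**})'\dd m=\int_I(A_\tau-A^{**})\dd\zeta\le0 .
\]
We conclude that $\|\zeta(t)\|_{L^2(P_1)}\le\|\zeta(s)\|_{L^2(P_1)}=\|e(s)_+\|_{L^2(P_1)}$.

Now $y(s)-y(t)\le\zeta(m,t)+|e(m,t)|$ for a.e.\ $m$. Average this over a fixed compact interval $K\subset P_1$ of positive length:
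\[
y(s)-y(t)\le\frac1{|K|}\Big(\|e(s)_+\|_{L^2(P_1)}+\sup_{\tau\ge s}\|e(\tau)\|_{L^1(K)}\Big).
\]
By \eqref{e:edom} and dominated convergence, the right side tends to zero as $s\to\infty$. The mirror argument on $P_2$ bounds the increase of $X(c+,\tau)-v\tau$ over $[s,t]$ in the same way. Adding the two bounds proves \eqref{e:gap}.

\textbf{Step 3.} If $\gamma_-=\infty$, then $\gamma\ge R$ for all large times, and \eqref{e:gap} makes $\gamma$ bounded. This is a contradiction, so $\gamma_-<\infty$. Given $\delta>0$, choose $s_0$ such that $\gamma(s_0)<\gamma_-+\delta$ and $\e(s)<\delta$ for all $s\ge s_0$. Suppose $t>s_0$ and $\gamma(t)>\gamma_-+\delta$. Let $s\in(s_0,t)$ be the last time before $t$ at which $\gamma=\gamma_-+\delta$. Then \eqref{e:gap} gives $\gamma(t)\le\gamma_-+2\delta$. Hence $\gamma(t)\to\gamma_-$.
\end{proof}

\subsection{The classification and the flocking threshold}

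\begin{proof}[Proof of Theorem \ref{t:main}, part IV and the existence of $D_J^\infty$]
The linear rates are in Proposition \ref{p:vel}. If $J\cap\Gamma_B=\emptyset$, then $J$ lies in a flock, $B^{**}$ is affine on $J$, and Propositions \ref{p:ends} and \ref{p:bounded} give everything.

Suppose that $J$ meets $\Gamma_B$. Then $\kappa<\infty$, and $B$ is not transversal on $J$. If $J$ contains $n$ distinct points of $\Gamma_B$, apply Lemma \ref{l:flocks}(b) in disjoint neighborhoods of them. This gives $\liminf_{t\to\infty}D_J(t)\ge nR$. So $D_J\to\infty$ if $R=\infty$ or if $J\cap\Gamma_B$ is infinite. This completes IV(i).

Now let $R<\infty$ and let $J\cap\Gamma_B$ be finite. If $B^{**}$ is not affine on $J$, then $D_J\to\infty$ by Proposition \ref{p:vel}. If $B$ is not transversal on some component of $J\setminus\Gamma_B$, then $D_J\to\infty$ by Proposition \ref{p:bounded}. In the remaining case, write $D_J$ as the sum of the diameters of the components of $J\setminus\Gamma_B$ and the gaps at the points of $J\cap\Gamma_B$. Each of these finitely many terms has a finite limit, by Propositions \ref{p:bounded} and \ref{p:gap}.
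\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flock}]
The chord of $B$ over $\overline\Omega$ is $\bar u(m+\frac12)$. For $\kappa<\infty$, \eqref{e:kstar} gives
\[
\inf_{m\in\Omega}\frac{B(m)-\bar u(m+\frac12)}{\frac14-m^2}=\kappa-\kappa_* .
\]
Thus $B^{**}$ is affine on $\Omega$ if and only if $\kappa\ge\kappa_*$, and $B$ is transversal on $\Omega$ if and only if $\kappa>\kappa_*$. Both equivalences also hold for $\kappa=\infty$. Parts III and IV with $J=\Omega$ now give (ii), (iii), and the boundedness of $Z_\Omega$ in (i).

It remains to prove the uniform convergence in (i). Given $\e>0$, remove finitely many points from $\Omega$ so that $Z_\Omega$ oscillates by less than $\e$ on each remaining interval. Proposition \ref{p:ends} gives convergence at the ends of these intervals. By monotonicity, and since $\e$ is arbitrary,
\[
X(\cdot,t)-X(m_0,t)\to Z_\Omega-Z_\Omega(m_0)\quad\text{in }L^\infty(\Omega).
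\]
Now subtract the means, using $\int_\Omega X(m,t)\dd m=\int_\Omega X^0\dd m+\bar ut$ from \eqref{e:mean}.
\end{proof}

\section{The exact rate of infinite-time clustering}\label{s:rate}

We finish with part II(iii) of Theorem \ref{t:main}. For a bounded protocol, the whole flock contributes to the rate. For an unbounded one, the interaction of the cluster with itself dominates.

\begin{proof}[Proof of Theorem \ref{t:main}, part II(iii)]
Since $J$ does not collapse, II(i) and II(ii) show that \eqref{e:Osgood} holds, that $D_J(0)>0$, and that $A$ is not transversal on $J$. Let $Q$ be given by Lemma \ref{l:barrier}. As shown in Sections \ref{s:sub} and \ref{s:finite},
\begin{equation}\label{e:sandwich}
0<Q\le D_J\le D_L\to0 .
\end{equation}
Write $L=(l_-,l_+)$ and $I_t=[X(l_-+,t),\,X(l_+-,t)]$.

\textbf{Case 1: $\phi$ is bounded and continuous.} By Lemma \ref{l:flocks}(a), or trivially if $\kappa=\infty$, the interval $L$ lies in a flock $P$. Choose any points $x_t\in I_t$. By Proposition \ref{p:profile} and \eqref{e:sandwich},
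\[
x_t-X(\mu,t)\to z_L-Z_P(\mu)\quad\text{for a.e. }\mu\in P.
\]
Labels $\mu\notin\overline P$ exist only if $\kappa<\infty$. For them, Lemma \ref{l:flocks}(b) gives $\liminf|x_t-X(\mu,t)|\ge R$, and so $\phi(x_t-X(\mu,t))\to0$. By dominated convergence,
\[
\cF_t'(x_t)=\int_\Omega\phi\big(x_t-X(\mu,t)\big)\dd\mu\to\lambda_L .
\]
The points $x_t$ were arbitrary. So for each $\e>0$, we have $|\cF_t'-\lambda_L|\le\e$ on $I_t$ for all large $t$. Now \eqref{e:D1} and Lemma \ref{l:barrier}(c) give
\[
\dot D_L\le-(\lambda_L-\e)D_L,\qquad\dot Q\ge-(\lambda_L+\e)Q
\]
for a.e.\ large $t$. With \eqref{e:sandwich}, this proves $-t^{-1}\log D_J(t)\to\lambda_L$.

\textbf{Case 2: $\phi(0+)=\infty$.} By \eqref{e:DL}, $\ddt\Theta(D_L)\ge|L|$. Since $\Theta$ is decreasing,
\[
\liminf_{t\to\infty}\frac{\Theta(D_J(t))}{t}\ge|L|.
\]
For the opposite bound, fix $\e>0$. If $l_++\e<\frac12$, then $A^{**}$ is not affine on $(l_-,l_++\e)$. By part I, the diameter of this interval is bounded away from zero, while $D_L\to0$. The same applies on the left of $L$. So there is $\delta>0$ such that, for large $t$, all labels outside $[l_--\e,l_++\e]$ are located at distance at least $\delta$ from $I_t$. For $x\le y$ in $I_t$ and large $t$, \eqref{e:omega} then gives
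\[
\cF_t(y)-\cF_t(x)\le(|L|+2\e)\,\omega(y-x)+\phi(\delta)(y-x)\le(|L|+3\e)\,\omega(y-x).
\]
The last inequality holds because $\omega(r)/r\ge\phi(r/2)\to\infty$ as $r\to0$. Lemma \ref{l:barrier}(c) now yields
\[
\ddt\Theta(Q/2)=-\frac{\dot Q}{\omega(Q)}\le|L|+3\e
\]
for a.e.\ large $t$. Since $\Theta(D_J)\le\Theta(Q/2)$ and $\e$ is arbitrary, $\Theta(D_J(t))/t\to|L|$.
\end{proof}

\end{document}
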